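\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The optimal exponent for group gradings]
{The optimal exponent for nondegenerate group gradings on PI-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group $G$ (finite or not) which grades a PI-algebra $W$ nondegenerately, in characteristic zero, has an abelian subgroup $U$ with $[G:U]\leq \exp(W)^{2}$, and that the exponent $2$ is best possible. For finite $p$-groups the best exponent is exactly $p/(p-1)$. The extremal examples are group algebras. They show in particular that the exponent in the Isaacs--Passman bound $[G:U]\leq b(G)^4$ cannot be lowered.
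\end{abstract}

\maketitle

\section{Introduction}

A group algebra in characteristic zero satisfies a polynomial identity precisely when the group is abelian by finite. For a finite group $G$, the quantitative form of this statement compares the least index of an abelian subgroup with $b(G)$, the largest irreducible character degree of $G$. Isaacs and Passman \cite{IP} found an abelian subgroup of index at most $b(G)^4$ when $G$ is nilpotent (see also \cite[Chapter 12]{Isa}), and Gluck \cite{Glu} obtained a polynomial bound for all finite groups.

Aljadeff and David \cite{AD} carried these results over to graded algebras. There the role of $b(G)^2$ is played by $\exp(W)$, the exponential growth rate of the codimension sequence of the PI-algebra $W$, which exists by a theorem of Giambruno and Zaicev \cite{GZ}. All PI-algebras in this paper are associative algebras over a field $F$ of characteristic zero. For a finite group one has $\exp(FG)=b(G)^2$.

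\begin{definition}[\cite{AD}]
A grading $W=\bigoplus_{g\in G}W_g$ is \textit{nondegenerate} if no product $W_{g_1}W_{g_2}\cdots W_{g_r}$, with $r\geq1$ and $g_1,\ldots,g_r\in G$, is zero.
\end{definition}

The main theorem of \cite{AD} provides a constant $K$, left unspecified, such that every group which grades a PI-algebra $W$ nondegenerately has an abelian subgroup of index at most $\exp(W)^K$. Our purpose is to determine the least such constant.

\begin{theorem}[Main theorem]\label{thm:main}
Let $G$ be any group and let $W$ be a PI-algebra with a nondegenerate $G$-grading. Then $G$ has an abelian subgroup $U$ with
$$[G:U]\leq \exp(W)^2.$$
The right hand side cannot be replaced by $\kappa\exp(W)^K$ for any constants $\kappa$ and $K<2$, even if $G$ is a finite $2$-group of class two and $W=FG$.
\end{theorem}

We also solve the problem for each prime separately.

\begin{theorem}\label{thm:p}
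Let $p$ be a prime.
\begin{enumerate}
\item A finite $p$-group which grades a PI-algebra $W$ nondegenerately has an abelian subgroup of index at most $\exp(W)^{p/(p-1)}$.
\item For every $\kappa>0$ and $K<p/(p-1)$ there is a finite $p$-group $G$ of class two in which every abelian subgroup has index larger than $\kappa\exp(FG)^K$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The least $a$ such that every finite $p$-group $G$ has an abelian subgroup of index at most $b(G)^a$ is $a=2p/(p-1)$. In particular the exponent $4$ of Isaacs and Passman is optimal.
\end{corollary}

Let us compare this with the earlier bounds. The constant in \cite{AD} is the exponent in Gluck's theorem. Cossey, Halasi, Mar\'oti and Nguyen \cite{CHMN} showed that the Fitting subgroup has index at most $b(G)^4$, which together with \cite{IP} gives $K=8$. For finite solvable groups, Zhang's recent proof of Gluck's conjecture \cite{Zha} gives $K=6$ in the same way. This route passes through the inequality $\exp(FG)\leq\exp(W)^2$ of \cite{AD}, and by the corollary it can never give less than $K=4$.

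For the upper bound we therefore work with projective characters directly, and replace the largest degree by an average of the logarithms of the degrees. As in the work of Isaacs and Passman, the induction uses a minimal nonabelian quotient. As in \cite{CHMN}, the nonsolvable case rests on a theorem of Guralnick and Robinson \cite{GR}. This is our only use of the classification of finite simple groups.

Most of the paper is devoted to the lower bound. Following Ol'shanskii \cite{Ols} and Buhler, Gupta and Harris \cite{BGH}, we obtain our groups from spaces of alternating forms with no large common isotropic subspace. Generic forms are of no use here, since every form in the space must have a radical of relative dimension about $1/p$. We get such radicals from Reed--Muller codes, which we couple along a graph of large girth. The proof that isotropic subspaces are small borrows the state spaces of a code on a graph \cite{For}, the point of view of sheaves on graphs \cite{Fri}, and the use of homology covers and their cuts from \cite{AGS}.

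Section \ref{sec:background} lists the results we quote, and Section \ref{sec:upper} proves the upper bounds. In Section \ref{sec:iso} we bound the dimension of certain isotropic subspaces. In Section \ref{sec:examples} we construct the groups, which completes the proof of both theorems.

\section{Background and reductions}\label{sec:background}

\subsection{Nondegenerate gradings}
For a finite group $H$ and $\alpha\in Z^2(H,\mathbb{C}^*)$, let $\Irr_\alpha(H)$ be the set of irreducible characters of the twisted group algebra $\mathbb{C}^\alpha H$, and let $b_\alpha(H)$ be their largest degree.

\begin{proposition}[Aljadeff and David]\label{prop:AD}\
\begin{enumerate}
\item If a finite group $G$ grades a PI-algebra $W$ nondegenerately, then there are $H\leq G$ and $\alpha\in Z^2(H,\mathbb{C}^*)$ with $[G:H]^2\,b_\alpha(H)^2\leq\exp(W)$.
\item Suppose every finite group which grades a PI-algebra $W$ nondegenerately has an abelian subgroup of index at most $\exp(W)^K$. Then the same is true for all groups, with the same $K$.
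\end{enumerate}
\end{proposition}

\begin{proof}
Part (2) is \cite[Propositions 4.1--4.3]{AD}. For (1), \cite[Propositions 3.1 and 3.2]{AD} give a nondegenerately graded finite dimensional $G$-simple algebra, over an algebraically closed field $F'$ of characteristic zero, whose exponent is at most $\exp(W)$. By \cite{BSZ} and \cite[Lemma 3.3]{AD} it has the form $F'^{\alpha}H\otimes M_r(F')$ with $r\geq[G:H]$. We may assume that the values of $\alpha$ are roots of unity and regard them as complex numbers. The exponent of this algebra is then $r^2b_\alpha(H)^2$.
\end{proof}

\subsection{Projective characters}
Fix a finite group $G$ and a cocycle $\alpha$, and keep the letter $\alpha$ for its restrictions to subgroups. Projective characters are ordinary characters of a finite central extension, so Clifford theory \cite[Chapters 6 and 11]{Isa} applies to them. For $H\leq G$, the \textit{Plancherel measure} gives $\chi\in\Irr_\alpha(H)$ the probability $\chi(1)^2/|H|$. Put
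$$\eta(H)=\eta_\alpha(H)=\sum_{\chi\in\Irr_\alpha(H)}\frac{\chi(1)^2}{|H|}\log\chi(1)^2 .$$
Clearly $0\leq\eta(H)\leq\log b_\alpha(H)^2$.

Let $N$ be normal in $G$. A character $\theta\in\Irr_\alpha(N)$ has a stabilizer $T_\theta\leq G/N$ and a Clifford class $\beta_\theta\in H^2(T_\theta,\mathbb{C}^*)$. The characters $\chi\in\Irr_\alpha(G)$ over $\theta$ correspond bijectively to the characters $\psi\in\Irr_{\beta_\theta}(T_\theta)$, and $\chi(1)=[G/N:T_\theta]\,\psi(1)\theta(1)$. Consequently, if we choose first $\theta$ and then $\psi$ by their Plancherel measures, then $\chi$ is distributed by the Plancherel measure. This gives
\begin{equation}\label{eq:clifford}
\eta(G)-\eta(N)=\E_\theta\big(2\log[G/N:T_\theta]+\eta_{\beta_\theta}(T_\theta)\big).
\end{equation}

Write $k(Q)$ for the number of conjugacy classes of a finite group $Q$. For $T\leq Q$ and any cocycle $\beta$ on $T$ we have $|\Irr_\beta(T)|\leq k(T)\leq[Q:T]\,k(Q)$ (see \cite{Gal}). We need two more results.

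\begin{theorem}[Guralnick and Robinson \cite{GR}]\label{thm:GR}
If $Q$ is a finite group with trivial solvable radical, then $k(Q)\leq|Q|^{1/2}$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 12.3]{Isa}}]\label{lem:minimal}
Let $Q$ be a finite nonabelian solvable group all of whose proper quotients are abelian. Then either $Q$ is a $p$-group with $Z(Q)$ cyclic and $Q/Z(Q)$ elementary abelian, or $Q$ is a Frobenius group with elementary abelian kernel and abelian complement.
\end{lemma}

\section{Proof of main theorem--The upper bound}\label{sec:upper}

In this section $G$ is a finite group with a fixed cocycle $\alpha$.

\begin{proposition}\label{prop:step}
If $G$ is not abelian, then it has a proper subgroup $H$ with
$$\eta(G)-\eta(H)\geq\tfrac12\log[G:H].$$
If $G$ is a $p$-group, then $\frac12$ may be replaced by $1-\frac1p$.
\end{proposition}

\begin{proof}
Let $N$ be a normal subgroup which is maximal subject to $Q=G/N$ being nonabelian. By Lemma \ref{lem:minimal} there are three cases.

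\smallskip
\textit{Case 1: $Q$ is not solvable.} Every nontrivial normal subgroup of $Q$ contains $Q'$, so the solvable radical of $Q$ is trivial. The Plancherel average of $\psi(1)^{-2}$ over $\Irr_\beta(T)$ is $|\Irr_\beta(T)|/|T|$, so Jensen's inequality gives $\eta_\beta(T)\geq\log(|T|/k(T))$. Hence for all $T\leq Q$ and all $\beta$,
$$2\log[Q:T]+\eta_\beta(T)\geq\log\frac{|Q|}{k(Q)}\geq\tfrac12\log|Q|$$
by Theorem \ref{thm:GR}. By \eqref{eq:clifford} we may take $H=N$.

\smallskip
\textit{Case 2: $Q$ is a $p$-group.} Let $H/N=Z(Q)$, let $V=G/H\cong\Fp^n$, and let $\lambda$ be a faithful linear character of $H/N$. For $T\leq V$ we identify $H^2(T,\mathbb{C}^*)$ with the space of alternating forms on $T$. Then $\eta_\beta(T)=\rank(\beta)\log p$. The character $\lambda$ is $G$-invariant, and its Clifford class is, up to sign, the commutator form $\omega$ on $V$, which is nondegenerate.

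Multiplication by $\lambda^t$ preserves the Plancherel measure on $\Irr_\alpha(H)$. It does not change $T_\theta$, and it replaces $\beta_\theta$ by $\beta_\theta+t\omega|_{T_\theta}$. If $T_\theta$ has codimension $c$, then it contains a subspace of dimension $k\geq n-2c$ on which $\omega$ is nondegenerate. On this subspace the radicals of the forms $\beta_\theta+t\omega$, $t\in\Fp$, are eigenspaces of one operator for distinct eigenvalues, so their dimensions add up to at most $k$. Thus the average over $t$ of $\rank(\beta_\theta+t\omega|_{T_\theta})$ is at least $(1-\frac1p)k$. Since $2c+(1-\frac1p)k\geq(1-\frac1p)n$, formula \eqref{eq:clifford} applied to $H$ gives $\eta(G)-\eta(H)\geq(1-\frac1p)\log[G:H]$.

\smallskip
\textit{Case 3: $Q$ is a Frobenius group.} Let $V=L/N$ be the kernel and let $C=G/L$. Put $v=\log|V|$ and $f=\log|C|$, so that $0<f<v$. As $V$ is abelian, the characters in $\Irr_\alpha(L)$ over a given $\theta\in\Irr_\alpha(N)$ form a single orbit $O_\theta$ under multiplication by the dual group $\widehat V$. Given $\theta$, they are equally likely. Let $\rho$ be the probability that $|O_\theta|=1$.

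If $O_\theta=\{\varphi\}$, then the induced character $\theta^L$ equals $e\varphi$ with $e\leq\varphi(1)/\theta(1)$, and so $|V|\leq\varphi(1)^2/\theta(1)^2$. Therefore $\eta(L)-\eta(N)\geq\rho v$.

We claim that at most one member of $O_\theta$ has a nontrivial stabilizer in $C$. Suppose $1\neq c\in C$ fixes $\varphi\in O_\theta$. Then $c$ preserves $O_\theta$ and the stabilizer $S$ of $\varphi$ in $\widehat V$. The map $\lambda\mapsto\lambda^c\lambda^{-1}$ is bijective on $\widehat V$ and hence on $\widehat V/S$, so $\varphi$ is the only fixed point of $c$ in $O_\theta$. If $1\neq c'\in C$ also has a fixed point in $O_\theta$, then $c'$ preserves $O_\theta$ and commutes with $c$. So it fixes $\varphi$, which is then its only fixed point. This proves the claim.

Thus, when $|O_\theta|>1$, at least half of the members of $O_\theta$ have trivial stabilizer. By \eqref{eq:clifford} applied to $L$ we get $\eta(G)-\eta(L)\geq(1-\rho)f$. If $\rho\leq\frac12$ we take $H=L$. Otherwise $\eta(G)-\eta(N)\geq\rho v+(1-\rho)f\geq\frac12(v+f)$, and we take $H=N$.
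\end{proof}

Applying the proposition repeatedly until an abelian subgroup is reached, we obtain the following.

\begin{corollary}\label{cor:twisted}
$G$ has an abelian subgroup of index at most $b_\alpha(G)^4$. If $G$ is a $p$-group, it has one of index at most $b_\alpha(G)^{2p/(p-1)}$.
\end{corollary}

We can now prove the upper bounds. Let the finite group $G$ grade $W$ nondegenerately, and take $H$ and $\alpha$ from Proposition \ref{prop:AD}(1). By the corollary $H$ contains an abelian subgroup $U$ with
$$[G:U]\leq[G:H]\,b_\alpha(H)^4\leq\exp(W)^2.$$
For a $p$-group the same argument proves Theorem \ref{thm:p}(1). Proposition \ref{prop:AD}(2) then gives the inequality of Theorem \ref{thm:main} for all groups. Its optimality is the case $p=2$ of Theorem \ref{thm:p}(2), to which we now turn.

\section{Proof of main theorem--Isotropic subspaces}\label{sec:iso}

Throughout this section we fix a power $q$ of the prime $p$, a finite set $\Sigma$ of cardinality $n\geq2$, and real numbers $\eps,B>0$. Vector spaces are finite dimensional over $\Fq$. A subspace is \textit{isotropic} for a form if the form vanishes identically on it. A subspace $C\subseteq\Fq^\Sigma$ is \textit{self-orthogonal} if it is isotropic for the dot product. In that case, for every $S\subseteq\Sigma$,
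\begin{equation}\label{eq:half}
\dim\{u\in C: u\text{ is supported in }S\}\leq|S|/2 .
\end{equation}

\subsection{The construction}

\begin{lemma}\label{lem:matrix}
For all large $d$ there is an alternating matrix $A$ of size $d+1$ over $\Fp$ such that, for every diagonal matrix $D$ over $\Fq$, every principal submatrix of $A+D$ has nullity at most $\eps d$.
\end{lemma}

\begin{proof}
Choose $A$ uniformly at random. Fix a set of indices and the entries of $D$ on it. There are $(q+1)^{d+1}$ such choices. Build up the submatrix by adding one index at a time. Each step raises the nullity by at most one. If the current matrix has size $i$ and nullity $j$, then the nullity can rise only if the new column, a uniformly random vector of $\Fp^i$, lies in the current column space. This has probability at most $p^{-j}$. So the nullity reaches $m=\lceil\eps d\rceil$ with probability at most $2^{d+1}p^{-m(m-1)/2}$, which is less than $(q+1)^{-d-1}$ for large $d$.
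\end{proof}

Fix such $d$ and $A$, and put
$$L=\lceil(B+1)/\eps\rceil,\qquad\gamma=\lceil(4\pi L^2)^2\rceil .$$
Start with the complete bipartite graph on $n$ \textit{points} and $dn$ \textit{blocks}. Since free groups are residually finite, it has a finite connected covering graph $\Gamma_0$ of girth at least $\gamma$. For $1\leq k\leq L$ let $\Gamma_k\to\Gamma_{k-1}$ be the cover which corresponds to the kernel of $\pi_1(\Gamma_{k-1})\to H_1(\Gamma_{k-1};\Fp)$. Every $\Fp$-valued $1$-cochain on $\Gamma_{k-1}$ becomes a coboundary on $\Gamma_k$. The vertices of each $\Gamma_k$ are again called points and blocks. Put $\Gamma=\Gamma_L$, and for each block of $\Gamma$ identify the set of its $n$ neighbors with $\Sigma$.

A \textit{configuration} $x$ assigns to each block $c$ of $\Gamma$ a neighboring point $x_c$. Let $\nu_x(P)$ be the number of blocks $c$ with $x_c=P$. The complete bipartite graph has such an assignment in which each point receives $d$ blocks, and it lifts to $\Gamma$. Fix a point $P_0$ of $\Gamma$, write $\delta_P$ for the indicator function of $P$, and let
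$$\Omega=\{x:\ \nu_x=d-\delta_{P_0}+\delta_{P}\text{ for some point }P=P(x)\}.$$
This set is not empty, because it contains the lifted assignment.

A \textit{flag} is a pair $(x,c)$ with $x\in\Omega$ and $x_c=P(x)$. Each $x\in\Omega$ belongs to $d$ or $d+1$ flags. If $(x,c)$ is a flag and $x'$ is obtained from $x$ by moving $x_c$ to any neighbor of $c$, then $x'\in\Omega$ and $(x',c)$ is a flag. The $n$ flags so obtained form a \textit{line} in the \textit{direction} $c$, which we identify with $\Sigma$ by means of $x'_c$. The lines partition the set of flags.

Let $M$ be the vector space whose basis is the set of flags, and put $\mu=\dim M$. It has two decompositions,
$$M=\bigoplus_{x\in\Omega}M_x=\bigoplus_{\text{lines}}\Fq^\Sigma .$$
For $C\subseteq\Fq^\Sigma$ we write $M(C)=\bigoplus_{\text{lines}}C$. On each $M_x$ take the alternating form whose matrix, in the basis of flags, is $A$ or a principal submatrix of $A$. Let $\omega_0$ be the orthogonal sum of these forms.

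Functions $f:\Omega\to\Fq$ act by multiplication on any \textit{$\Omega$-graded} space $\cM=\bigoplus_{x\in\Omega}\cM_x$. The \textit{defect} of a subspace $Y\subseteq\cM$ is
$$\df_f(Y)=\dim\,(Y+fY)/Y=\dim Y-\dim\{y\in Y:fy\in Y\}.$$
The second expression shows that $\df_{ff'}(Y)\leq\df_f(Y)+\df_{f'}(Y)$. For an edge $e=\{c,P\}$ of $\Gamma$, let $1_e$ be the indicator function of $\{x\in\Omega:x_c=P\}$. The aim of this section is the following result.

\begin{theorem}\label{thm:iso}
Let $C\subseteq\Fq^\Sigma$ be self-orthogonal. Let $h:\Omega\to\Fq$ be such that $h(x)=0$ for at most $\eps\mu$ flags $(x,c)$, and put $\omega(u,v)=\omega_0(hu,v)$. If $U_0\subseteq M(C)$ is isotropic for $\omega$ and
$$\sum_{e\text{ edge of }\Gamma}\df_{1_e}(U_0)\leq B\mu,$$
then $\dim U_0\leq4\eps\mu$.
\end{theorem}

The girth enters through the next lemma.

\begin{lemma}\label{lem:far}
Let $x\neq y$ be elements of $\Omega$ such that $P(x)$ and $P(y)$ have the same image in $\Gamma_0$. Then $1_e(x)\neq1_e(y)$ for at least $\gamma$ edges $e$ of $\Gamma$.
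\end{lemma}

\begin{proof}
These edges form a nonempty subgraph in which a block has degree $0$ or $2$, and a point $P$ has degree congruent to $\nu_x(P)-\nu_y(P)$ modulo $2$. So the subgraph contains a cycle if $P(x)=P(y)$, and a path from $P(x)$ to $P(y)$ otherwise. In either case the image in $\Gamma_0$ is a nonbacktracking walk of positive length which returns to its starting point. Its length is at least $\gamma$.
\end{proof}

\subsection{Random leading terms}
Let $\cM$ be $\Omega$-graded and let $\phi:\Omega\to\mathbb{R}$ be injective. We filter $\cM$ by the subspaces $\cM_{\leq t}=\bigoplus_{\phi(x)\leq t}\cM_x$, and give each subquotient $Y$ the induced filtration. Its \textit{weight} is
$$\wt_\phi(Y)=\sum_t t\,\dim(Y_{\leq t}/Y_{<t}).$$
For a subspace $Y$, let $Y^\phi_x$ be the projection of $Y_{\leq\phi(x)}$ to $\cM_x$. Then
$$\dim Y=\sum_x\dim Y_x^\phi,\qquad\wt_\phi(Y)=\sum_x\phi(x)\dim Y_x^\phi .$$
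Weights of filtered spaces have three elementary properties.
\begin{itemize}
\item[(W1)] $\wt(Y/Z)=\wt(Y)-\wt(Z)$.
\item[(W2)] If a linear bijection $Y\to Y'$ maps each $Y_{\leq t}$ into $Y'_{\leq t}$, then $\wt(Y')\leq\wt(Y)$.
\item[(W3)] If $Y$ and $Y'$ are perfectly paired, and $Y_{\leq s}\perp Y'_{\leq t}$ whenever $s+t<0$, then $\wt(Y)+\wt(Y')\geq0$.
\end{itemize}
To see (W3), list the jumps of the two filtrations with multiplicity as $s_1\leq\dots\leq s_m$ and $t_1\leq\dots\leq t_m$. Counting dimensions gives $s_i+t_{m+1-i}\geq0$ for all $i$.

From now on $\phi$ is the random function
$$\phi(x)=g_x+\sum_{e\text{ edge of }\Gamma}g_e1_e(x),$$
where the $g_x$ and $g_e$ are independent standard Gaussian variables and $1_e$ is regarded as real valued. It is almost surely injective, and $-\phi$ has the same distribution as $\phi$. Put $w(Y)=\E\,\wt_\phi(Y)$. Part (2) of the next lemma is a Crofton type estimate.

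\begin{lemma}\label{lem:gauss}
Let $Y$ be a subspace of an $\Omega$-graded space $\cM$.
\begin{enumerate}
\item $0\leq w(Y)\leq\dim\cM+\sum_e\df_{1_e}(Y)$.
\item If the points $P(x)$ with $\cM_x\neq0$ all have the same image in $\Gamma_0$, then
$$\E\sum_x\big|\dim Y_x^{\phi}-\dim Y_x^{-\phi}\big|\leq\frac{4\pi\,w(Y)}{\sqrt\gamma}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subseteq\Omega$ put $\cM_S=\bigoplus_{x\in S}\cM_x$ and $n_S=\sum_{x\in S}\dim Y_x^\phi$. Then
$$\dim(Y\cap\cM_S)\leq n_S\leq\dim Y-\dim(Y\cap\cM_{\Omega\setminus S}).$$
The two bounds do not depend on $\phi$, and they differ by $\df_{1_S}(Y)$. So $\E(g\,n_S)\leq\df_{1_S}(Y)$ for each of our Gaussian variables $g$. Now $\wt_\phi(Y)$ is the sum of the terms $g_xn_{\{x\}}$ and $g_en_{\{1_e=1\}}$, and the defect for $S=\{x\}$ is at most $\dim\cM_x$. This gives the upper bound in (1).

Let $\phi'$ be an independent copy of $\phi$. Put $\phi_\theta=\phi\cos\theta+\phi'\sin\theta$ and $\Phi(\theta)=\wt_{\phi_\theta}(Y)$. Each $\phi_\theta$ is distributed as $\phi$. Almost surely each pair $x\neq y$ has exactly two \textit{crossings}, that is, angles in $[0,2\pi)$ at which $\phi_\theta(x)=\phi_\theta(y)$. Because of the terms $g_x$, different pairs almost surely cross at different angles.

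Consider a crossing of $x$ and $y$ at the value $t$, and let $\overline Y$ be the projection of $Y_{\leq t}$ to $\cM_x\oplus\cM_y$. At nearby angles, $Y_x^{\phi_\theta}$ is the projection of $\overline Y$ to $\cM_x$ if $x$ is higher than $y$, and is $\overline Y\cap\cM_x$ if it is lower. The same holds for $y$, and the other spaces $Y_z^{\phi_\theta}$ do not change. Thus the crossing transfers
$$j=\dim\overline Y-\dim(\overline Y\cap\cM_x)-\dim(\overline Y\cap\cM_y)\geq0$$
dimensions to the element which becomes higher. It follows that $\Phi$ extends continuously across the crossing, and that $d\Phi/d\theta$ jumps there by $j\rho_{xy}$. Here $\rho_{xy}$ is the length of the vector
$$(\xi,\xi')=\big(\phi(x)-\phi(y),\ \phi'(x)-\phi'(y)\big).$$
Between crossings $d^2\Phi/d\theta^2=-\Phi$. Integrating over the circle and taking expectations, we get
\begin{equation}\label{eq:crofton}
2\pi\,w(Y)=\E\sum_{\text{crossings}}j\rho_{xy}.
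\end{equation}
In particular $w(Y)\geq0$.

Fix $x$ and $y$. We can write $\phi=\psi+\xi a$ and $\phi'=\psi'+\xi'a$, where $a$ is a deterministic function and $(\psi,\psi')$ is independent of $(\xi,\xi')$. The crossing angles of $x$ and $y$ depend only on the direction of $(\xi,\xi')$, and at such an angle $\phi_\theta=\psi\cos\theta+\psi'\sin\theta$. The direction and the length of $(\xi,\xi')$ are independent. Hence the values of $j$ at these crossings are independent of $\rho_{xy}$.

In the situation of (2), $j$ can be nonzero only if $\cM_x$ and $\cM_y$ are both nonzero. Then $\xi$ has variance at least $\gamma$ by Lemma \ref{lem:far}, so $\E\rho_{xy}\geq\sqrt{\pi\gamma/2}\geq\sqrt\gamma$. By \eqref{eq:crofton}, $\E\sum j\leq2\pi w(Y)/\sqrt\gamma$. Since $\phi_\pi=-\phi_0$, the sum in (2) is at most $2\sum j$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:iso}}
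We divide the proof into five steps.

\smallskip
\textit{Step 1: passing to a subspace.} Choose $U\subseteq U_0$ which minimizes $w(U)-L\dim U$. By Lemma \ref{lem:gauss}(1) we have $w(U)\geq0$ and $w(U_0)\leq(B+1)\mu\leq\eps L\mu$. Comparing $U$ with $U_0$, and with its own subspaces, we get
\begin{gather}
\dim U_0\leq\dim U+\eps\mu,\label{eq:trim}\\
w(U)-w(Z)\leq L\dim(U/Z)\quad\text{for all }Z\subseteq U.\label{eq:min}
\end{gather}

\smallskip
\textit{Step 2: state spaces.} Let $e$ be an edge of one of the graphs $\Gamma_k$. Let $M_e$ be the span of the flags $(x,c)$ for which the edge $\{c,x_c\}$ lies over $e$, and let $\pi_e:M\to M_e$ be the coordinate projection. Define an alternating form on $M$ by
$$\sigma_e(u,v)=\sum_{\tilde e}\omega(1_{\tilde e}u,v),$$
where $\tilde e$ runs over the edges of $\Gamma$ above $e$. Put
$$Z_e=\{u\in U:\ \pi_eu=0,\ \sigma_e(u,U)=0\},\qquad X_e=U/Z_e .$$
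Both $\pi_e$ and $\sigma_e$ descend to $X_e$, and $\pi_e$ is injective on the radical of $\sigma_e$ in $X_e$.

As $U_0$ is isotropic, the form $\omega(1_{\tilde e}u,v)$ has rank at most $\df_{1_{\tilde e}}(U_0)$ on $U_0$, and hence on $U$. Also $\dim X_e\leq\dim M_e+\rank(\sigma_e|_U)$. So the numbers $s_k=\sum_{e\in\Gamma_k}\dim X_e$ satisfy
$$0\leq s_k\leq(B+1)\mu\leq\eps L\mu\qquad(0\leq k\leq L).$$
We can therefore fix $k\geq1$ with $s_k-s_{k-1}\leq\eps\mu$. For the rest of the proof, edges and vertices belong to $\Gamma_k$ unless we say otherwise.

For a vertex $a$ let $R_a$ be the image of $U$ in $\bigoplus_{e\ni a}X_e$. Consider the map
$$\partial:\bigoplus_aR_a\longrightarrow\bigoplus_eX_e$$
whose component at $e=\{c,P\}$ is the $e$-component of the entry at $P$ minus the $e$-component of the entry at $c$. The diagonal map sends $U$ into $\ker\partial$, and it is injective because $M=\bigoplus_eM_e$.

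We claim that $\rank\partial\geq s_{k-1}$. Let $e'$ be an edge of $\Gamma_{k-1}$. By the choice of the cover, there is an $\Fp$-valued function $f$ on the vertices of $\Gamma_k$ such that $f(P)-f(c)$ is $1$ on the edges $\{c,P\}$ above $e'$ and $0$ on all other edges. For $u\in U$, place the image of $f(a)u$ at each vertex $a$ and apply $\partial$. The result is the image of $u$ in $\bigoplus_{e\text{ above }e'}X_e$. These images form a space of dimension at least $\dim X_{e'}$, since $\bigcap_{e\text{ above }e'}Z_e\subseteq Z_{e'}$. Different edges $e'$ involve different summands $X_e$, so the claim follows. We conclude that
\begin{equation}\label{eq:euler}
\dim U\leq\sum_a\dim R_a-s_{k-1}\leq\eps\mu+\sum_a\Big(\dim R_a-\frac12\sum_{e\ni a}\dim X_e\Big).
\end{equation}

\smallskip
\textit{Step 3: the blocks.} We show that the term of a block $c$ in \eqref{eq:euler} is at most zero. At each block of $\Gamma$ the functions $1_{\tilde e}$ add up to $1$. So $\sum_{e\ni c}\sigma_e$ is a multiple of $\omega$, and it vanishes on $U$. Hence $R_c$ is isotropic for the form $\bigoplus_{e\ni c}\sigma_e$. Let $D_e\subseteq M_e$ be the image under $\pi_e$ of the radical of $\sigma_e$ in $X_e$, and let $Y$ be the intersection of $R_c$ with the sum of these radicals. Then
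$$\dim R_c\leq\dim Y+\frac12\sum_{e\ni c}(\dim X_e-\dim D_e).$$

The maps $\pi_e$ embed $Y$ in $M(C)\cap\bigoplus_{e\ni c}D_e$. The space $\bigoplus_{e\ni c}M_e$ is spanned by the lines whose direction lies above $c$, and each of these lines has exactly one flag in each $M_e$. Order these lines. Call a flag of $M_e$ \textit{leading} if it is the last flag in the support of some vector of $D_e$. There are $\dim D_e$ leading flags in $M_e$. The restriction of a nonzero vector of $Y$ to the last line in its support is an element of $C$ supported on leading flags. Applying \eqref{eq:half} to each line, we obtain $\dim Y\leq\frac12\sum_{e\ni c}\dim D_e$, as required.

\smallskip
\textit{Step 4: a relation on each edge.} For an edge $e$ define
\begin{align*}
N_e&=\{(u,\xi)\in U\oplus M_e^*:\ \sigma_e(u,v)=\xi(\pi_ev)\text{ for all }v\in U\},\\
\ell_e&=\{(\pi_eu,\xi):(u,\xi)\in N_e\}\subseteq M_e\oplus M_e^* .
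\end{align*}
We grade $M_e^*$ by $\Omega$ using the dual basis. The natural map $N_e/Z_e\to\ell_e$ is bijective and respects the filtrations, so $w(\ell_e)\leq w(N_e)-w(Z_e)$ by (W1) and (W2).

The pairing $\sigma_e(u,v)-\xi(\pi_ev)$ between $U\oplus M_e^*$ and $U$ has left kernel $N_e$ and right kernel $Z_e$. It vanishes on vectors with disjoint supports in $\Omega$. So (W3) applies to $(U\oplus M_e^*)/N_e$ filtered by $\phi$ and $U/Z_e$ filtered by $-\phi$. Taking expectations, and using $w(M_e^*)=0$, we get $w(N_e)\leq2w(U)-w(Z_e)$. Together with \eqref{eq:min} this yields
\begin{equation}\label{eq:ell}
w(\ell_e)\leq2\big(w(U)-w(Z_e)\big)\leq2L\dim X_e .
\end{equation}

A covering map is bijective on the edges at each vertex, so each $x\in\Omega$ has at most one flag in $M_e$. Thus the nonzero homogeneous components of $M_e\oplus M_e^*$ are planes, one for each flag of $M_e$. Call such a flag $(x,c)$ \textit{bad} (for $\phi$) if $(\ell_e)^\phi_x$ is the whole plane.

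Since $\sigma_e$ is alternating, $\ell_e$ is isotropic for the form $\langle(v,\xi),(v',\xi')\rangle=\xi(v')+\xi'(v)$. For this form the planes are nondegenerate and mutually orthogonal. Therefore $(\ell_e)^{\phi}_x\perp(\ell_e)^{-\phi}_x$, and $(\ell_e)^{-\phi}_x=0$ at a bad flag. For all flags $(x,c)$ of $M_e$, the point $P(x)$ lies above the point of $e$, so Lemma \ref{lem:gauss}(2) applies to $\ell_e$. By \eqref{eq:ell}, the expected total number of bad flags is at most
$$\sum_e\frac{2\pi\,w(\ell_e)}{\sqrt\gamma}\leq\frac{4\pi Ls_k}{\sqrt\gamma}\leq\frac{4\pi L^2\eps\mu}{\sqrt\gamma}\leq\eps\mu .$$
We now fix an injective $\phi$ for which at most $\eps\mu$ flags are bad.

\smallskip
\textit{Step 5: the points.} Let $P$ be a point. Put $M_P=\bigoplus_{e\ni P}M_e$ and $\pi_P=\sum_{e\ni P}\pi_e$. Then $M_P$ is the sum of the spaces $M_x$ for which $P(x)$ lies above $P$. At a point $\tilde P$ of $\Gamma$ we have $\sum_{\tilde e\ni\tilde P}1_{\tilde e}(x)=\nu_x(\tilde P)$. By the definition of $\Omega$, this function of $x$ is a constant plus the indicator of $P(x)=\tilde P$. As $\omega$ vanishes on $U$, it follows that
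$$\sum_{e\ni P}\sigma_e(u,v)=\omega(\pi_Pu,\pi_Pv)\qquad(u,v\in U).$$
So $R_P$ is isotropic for the alternating form
$$\big((u_e),(v_e)\big)\longmapsto\sum_{e\ni P}\sigma_e(u_e,v_e)-\omega\Big(\sum_{e\ni P}\pi_eu_e,\sum_{e\ni P}\pi_ev_e\Big)$$
on $\bigoplus_{e\ni P}X_e$. Hence the term of $P$ in \eqref{eq:euler} is at most half the dimension of the radical of this form.

Let $(u_e)$ be in the radical and put $z=\sum_e\pi_eu_e$. Then $\sigma_e(u_e,v)=\omega(z,\pi_ev)$ for all $v\in U$ and $e\ni P$, so $z$ belongs to
$$K_P=\{z\in M_P:\ (\pi_ez,\ \omega(z,\cdot)|_{M_e})\in\ell_e\text{ for all }e\ni P\}.$$
If $z=0$, then each $u_e$ is zero by the definition of $Z_e$. Thus the radical embeds in $K_P$, and by \eqref{eq:euler} and Step 3,
\begin{equation}\label{eq:KP}
\dim U\leq\eps\mu+\frac12\sum_P\dim K_P .
\end{equation}

We estimate $\dim K_P=\sum_x\dim(K_P)^\phi_x$. Let $z\in(K_P)_x^\phi$, and let $z_i$ be its coordinates, indexed by the flags $i$ of $x$. If $i$ lies in $M_e$, then the pair $(z_i,\omega(z,i))$ belongs to $(\ell_e)^\phi_x$. When $i$ is not bad, this imposes a fixed equation, either $z_i=0$ or $\omega(z,i)=t_iz_i$ with $t_i\in\Fq$.

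Suppose $h(x)\neq0$, and impose in addition $z_i=0$ at the bad flags of $x$. The remaining equations say that $z$ is in the kernel of a principal submatrix of $A+D$, for a diagonal matrix $D$ which does not depend on $z$. By Lemma \ref{lem:matrix},
$$\dim(K_P)_x^\phi\leq\eps\dim M_x+\#\{\text{bad flags of }x\}.$$
If $h(x)=0$ we use the trivial bound $\dim M_x$. Summing over $P$ and $x$ gives $\sum_P\dim K_P\leq3\eps\mu$. By \eqref{eq:trim} and \eqref{eq:KP} we conclude that $\dim U_0\leq\frac72\eps\mu$, which proves the theorem. \qed

\section{The examples}\label{sec:examples}

In this section we prove Theorem \ref{thm:p}(2). Fix $p$, a small $\eps>0$, and a power $q$ of $p$ with $1/q<\eps$. Let $\Tr:\Fq\to\Fp$ be the trace.

\subsection{Reed--Muller codes}
Let $\Sigma=\Fq^{3t}$, where $t$ will be large. Choose $\Fp$-linear coordinates $\Sigma\cong\Fp^m$, and put $n=p^m$. Let $C_j\subseteq\Fq^\Sigma$ be the space of polynomial functions of degree at most $j$ in these coordinates, and let $C^0_j$ be the $\Fp$-space of those with values in $\Fp$. The monomials of degree at most $j$ with all exponents less than $p$ form a basis of both.

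Let $r$ be the largest integer smaller than $m(p-1)/2$. A monomial of degree less than $m(p-1)$ sums to zero over $\Fp^m$, so $C_r$ is self-orthogonal. The central limit theorem, applied to the degree of a random monomial, shows that for every fixed $j$
\begin{equation}\label{eq:clt}
\dim C_{r-j}=\big(\tfrac12-o(1)\big)n\qquad(t\to\infty).
\end{equation}
Write the elements of $\Sigma$ as $y=(y_{i1},y_{i2},y_{i3})_{i\leq t}$ with entries in $\Fq$, and put
$$\tau(y)=\sum_{i=1}^ty_{i1}y_{i2}y_{i3}.$$
Then $\tau\in C_3$. The exponential sum estimate in the next proof is that of Babai, Nisan and Szegedy \cite{BNS}.

\begin{lemma}\label{lem:RM}
If $t$ is large, then $\dim C_{r-1}\geq(\frac12-\eps)n$, and the following hold for all $a\in\Fq$ and $f\in C_2$.
\begin{enumerate}
\item The function $\tau+a$ has at most $\eps n$ zeros.
\item Multiplication by $g=\Tr(f\cdot(\tau+a))$, as a map $C^0_{r-1}\to\Fp^\Sigma$, has rank at most $(\frac{p-1}{2p}+\eps)n$.
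\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:clt}. Let $\chi$ be a nontrivial additive character of $\Fq$, and let $\lambda,\lambda'\in\Fq$ with $\lambda\neq0$. We apply the Cauchy--Schwarz inequality three times, taking the $s$th difference along the variables $(y_{is})_{i\leq t}$. The third difference of $f$ is zero, and that of $\tau$ is the value of $\tau$ at the vector $z$ of increments. Hence
$$\big|\E_y\,\chi(\lambda\tau(y)+\lambda'f(y))\big|^8\leq\E_z\,\chi(\lambda\tau(z))=\Big(\frac{2q-1}{q^2}\Big)^t=o(1).$$
By Fourier inversion on $\Fq^2$,
$$\Pr(f=b,\ \tau=b')=\frac1q\Pr(f=b)+o(1)$$
for all $b,b'\in\Fq$, uniformly in $f$. This gives (1). It also shows that $g$ is nonzero at no more than $(1-\frac1p+o(1))n$ elements of $\Sigma$.

For $s\in\Fp$ let $Y_s$ be the space of functions in $C^0_{r-1}$ which are supported in $\{g=s\}$. The kernel in (2) is $Y_0$. As $g$ has degree at most $5$, the indicator $1-(g-s)^{p-1}$ has degree at most $5(p-1)$. Therefore
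$$C^0_{r-1-5(p-1)}\subseteq\bigoplus_{s\in\Fp}Y_s .$$
By \eqref{eq:clt} and \eqref{eq:half}, the rank in (2) is
$$\dim C^0_{r-1}-\dim Y_0\leq o(n)+\sum_{s\neq0}\dim Y_s\leq o(n)+\tfrac12\,|\{g\neq0\}|,$$
and (2) follows.
\end{proof}

\subsection{The groups}
Fix $t$ as in Lemma \ref{lem:RM}, and carry out the construction of Section \ref{sec:iso} with this $\Sigma$ and with $B=(p-1)mn$. Recall that each $x_c$ is identified with an element of $\Sigma$. A function of $x_c$ restricts to the same function of $\Sigma$ on every line in the direction $c$, and to a constant on every other line. Put
$$h(x)=\sum_c\tau(x_c),\qquad\omega(u,v)=\omega_0(hu,v),$$
where $c$ runs over the blocks of $\Gamma$. Let $\mathcal F$ be the $\Fq$-span of all functions $\prod_cf_c(x_c)$ on $\Omega$ with $f_c\in C_2$. On each line, $h$ has the form $\tau+a$, and each $f\in\mathcal F$ restricts to an element of $C_2$. By Lemma \ref{lem:RM}(1), $h$ satisfies the hypothesis of Theorem \ref{thm:iso}.

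Consider the $\Fp$-spaces
$$V=\bigoplus_{\text{lines}}C^0_{r-1}\subseteq M,\qquad Z=\operatorname{Hom}_{\Fp}(\mathcal F,\Fp).$$
Then $\dim_{\Fp}V\geq(\frac12-\eps)\mu$. The formula $[u,v](f)=\Tr\omega(fu,v)$ defines an alternating bilinear map $V\times V\to Z$. Choose a bilinear map $\beta$ with $[u,v]=\beta(u,v)-\beta(v,u)$, and let $G$ be the set $V\times Z$ with the product
$$(u,z)(v,z')=(u+v,\ z+z'+\beta(u,v)).$$
This is a finite $p$-group in which $Z$ is central, $G/Z\cong V$, and commutators are given by $[u,v]$.

\begin{proposition}\label{prop:degree}
$\log_pb(G)^2\leq\big(\frac{p-1}{2p}+\eps\big)\mu$.
\end{proposition}

\begin{proof}
An irreducible character $\chi$ of $G$ lies over a linear character of $Z$, which corresponds to some $f\in\mathcal F$. Then $\log_p\chi(1)^2$ is the rank of the form $\Tr\omega(fu,v)$ on $V$. Since $\omega_0$ and the vectors of $V$ are defined over $\Fp$, this form equals $\omega_0(gu,v)$ with $g=\Tr(fh)$. Its rank is at most the rank of multiplication by $g$ on $V$. Now apply Lemma \ref{lem:RM}(2) to each of the $\mu/n$ lines.
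\end{proof}

\begin{proposition}\label{prop:index}
Every abelian subgroup of $G$ has index at least $p^{(1/2-5\eps)\mu}$.
\end{proposition}

\begin{proof}
Let $Y\subseteq V$ be the image of an abelian subgroup. It is enough to show that $\dim_{\Fp}Y\leq4\eps\mu$. Since $\mathcal F$ is an $\Fq$-space, we have $\omega(fu,v)=0$ for all $f\in\mathcal F$ and $u,v\in Y$.

For a set $I$ of blocks of $\Gamma$, let $U_I$ be the $\Fq$-span of the vectors
$$\Big(\prod_{c\in I}l_c(x_c)\Big)u\qquad(l_c\in C_1,\ u\in Y).$$
These spaces increase with $I$, and $\dim U_\emptyset=\dim_{\Fp}Y$. On any line at most one factor of the product is nonconstant, so $U_I\subseteq M(C_r)$. The product of two such multipliers lies in $\mathcal F$, so $U_I$ is isotropic for $\omega$.

Put $i_c(I)=\dim U_{I\cup\{c\}}-\dim U_{I\setminus\{c\}}$. We claim that
$$\df_{l(x_c)}(U_I)\leq i_c(I)\qquad\text{for all }l\in C_1 .$$
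Indeed, if $c\notin I$, then $l(x_c)U_I\subseteq U_{I\cup\{c\}}$. If $c\in I$, then $l(x_c)$ maps $U_{I\setminus\{c\}}$ into $U_I$. The indicator function of an element of $\Sigma$ is a product of $(p-1)m$ elements of $C_1$, and there are $n$ edges at each block. Hence
$$\sum_e\df_{1_e}(U_I)\leq B\sum_ci_c(I).$$

Now let $I$ contain each block independently with probability $\theta$. The derivative of $\E\dim U_I$ with respect to $\theta$ is $\E\sum_ci_c(I)$ (the Margulis--Russo formula). Its integral over $[0,1]$ is at most $\dim M=\mu$. So some $I$ satisfies $\sum_ci_c(I)\leq\mu$. Theorem \ref{thm:iso} applies to $U_0=U_I$ and $C=C_r$, and gives $\dim_{\Fp}Y\leq\dim U_I\leq4\eps\mu$.
\end{proof}

We can now complete the proofs of Theorems \ref{thm:p} and \ref{thm:main}. Let $\kappa>0$ and $K<p/(p-1)$ be given. We may assume $K>0$. Choose $\eps$ so small that
$$\delta=\frac12-5\eps-K\Big(\frac{p-1}{2p}+\eps\Big)>0 .$$
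By Proposition \ref{prop:index} the group $G$ is not abelian, so it has class two. Since $\exp(FG)=b(G)^2$, Propositions \ref{prop:degree} and \ref{prop:index} show that every abelian subgroup $U$ of $G$ satisfies
$$[G:U]\geq p^{\delta\mu}\exp(FG)^K .$$
As $\mu\geq n=q^{3t}$, we have $p^{\delta\mu}>\kappa$ once $t$ is large. This proves Theorem \ref{thm:p}(2). The natural grading of $FG$ is nondegenerate, so the case $p=2$ shows that the exponent in Theorem \ref{thm:main} is optimal. \qed

\end{document}
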